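# Boundary Conditions and the Localization of Scattering States

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compare the rigged Hilbert spaces generated by the standing-wave, the "in," and the "out" boundary conditions. For compactly supported test functions and any potential bounded from below, we find exactly when two multiples of the s-wave regular solution generate the same space, and when their spaces overlap. For every nonzero, bounded, rapidly decreasing central potential, no two of the three spaces share a scattering state if the test functions obey the Denjoy–Carleman condition. This condition is sharp, and no fixed power decay of the potential suffices. We then drop spherical symmetry. In any dimension $d\ge2$, and for all but countably many couplings, the $S$ operator keeps a Schwartz wave packet rapidly decreasing if and only if all the moments of the packet vanish. At those couplings, an exponentially localized packet always comes out with a tail.

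## 1 Introduction

The Schrödinger equation fixes a scattering eigenfunction only after a condition at infinity has been chosen. The standing-wave, "in," and "out" choices differ by energy-dependent phases, and they diagonalize the Hamiltonian equally well. The Hilbert space therefore does not tell them apart. A Rigged Hilbert Space (RHS) may do so, because its test functions carry information about localization.

De la Madrid [1] argued, using the spherical shell potential, that the three choices lead to different RHS properties. He also asked when a multiple $f(E)\chi(r;E)$ of the regular solution is merely a normalization of $\chi(r;E)$. For simple potentials he proposed the test

$$\overline{f(\bar E)}=f(E), \tag{1}$$

and he left the general question open. He later constructed Schwartz-type and super-Gaussian test functions for the shell, with one position space serving for both "in" and "out" [2,3]. In the Hardy-space approach [4], the "in" and "out" spaces differ by assumption.

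On the mathematical side, the $S$ operator is known to preserve spatial decay for states whose energy stays away from the threshold [5,6]. The threshold expansions [7] show how this can fail. In three dimensions, for example, a nonzero scattering length adds a term proportional to $|\xi|\hat\varphi(0)$ to the outgoing momentum wave function, and this term produces a tail. Our question is whether a better choice of the incoming packet can remove all such terms. It is related to the existence of waves that do not scatter at a given energy [8,9], a problem usually studied under sign or regularity assumptions on the potential. We know of no earlier result that excludes every localized packet.

We shall proceed as follows:

(*i*) We shall answer the normalization question for compactly supported test functions and any potential bounded from below (Theorem 1). The test (1) turns out to be neither necessary nor sufficient.

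(*ii*) For central potentials, we shall strengthen "different" to "without a common scattering state," and find the exact degree of localization for which this holds (Theorem 2).

(*iii*) We shall see that this fails for some potentials with power tails of arbitrarily high order (Theorem 3).

(*iv*) For potentials with no symmetry, sign, or smoothness, we shall determine which Schwartz packets remain rapidly decreasing after scattering (Theorem 4). A countable set of couplings is excluded, and an example shows that exceptional couplings do occur.

(*v*) We shall interpret these results as a time asymmetry of the "in" boundary condition.

## 2 Boundary Conditions upon the Radial Schrödinger Equation

We set $\hbar^2/2m=1$ and $E=k^2$. All potentials are real. A smooth function is called *flat* if it vanishes at the origin together with all its derivatives.

### 2.1 Standing-Wave Eigenfunctions

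Let $H$ be the self-adjoint operator on $L^2(0,\infty)$ given by

$$-\frac{d^2}{dr^2}+\frac{\ell(\ell+1)}{r^2}+V(r), \tag{2}$$

with $\varphi(0)=0$. We normalize the regular solution by $\chi(r;E)\sim r^{\ell+1}/(2\ell+1)!!$ as $r\to0$. It is entire in $E$ and real for real $E$. For $\ell=0$ it differs from that of [1] by the factor $k$, which is positive at scattering energies. Sturm–Liouville theory provides a locally finite measure $\rho$ such that

$$U\varphi(E)=\int_0^\infty \chi(r;E)\varphi(r)\,dr \tag{3}$$

is unitary onto $L^2(\rho)$ and diagonalizes $H$.

Let $f$ be a Borel function, finite and nonzero $\rho$-almost everywhere. When $\chi$ is replaced by $f\chi$, the modulus of $f$ is absorbed by the $\delta$-normalization. What remains is the phase $\theta_f=f/|f|$, and the transform becomes $U_f=\bar\theta_fU$.

Given a space $\Phi$ of test functions for the standing waves, we use the same energy wave functions $U\Phi$ for every boundary condition. The test space generated by $f\chi$ is then

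$$\Phi_f=U_f^{-1}U\Phi=\theta_f(H)\Phi . \tag{4}$$

One may instead keep $\Phi$ fixed and compare the images $U_f\Phi$, as in [2,3]. Our spaces $\Phi$ are invariant under complex conjugation, so $U_f\Phi=U\overline{\Phi_f}$, and the two comparisons are equivalent. The topology of $\Phi$ will play no role.

Reference [1] does not specify $\Phi$, so we introduce a scale of choices. Let $M=(M_n)$ be positive, with $M_0=1$ and $M_n^2\le M_{n-1}M_{n+1}$. The space $\Phi_M$ consists of the $\varphi\in\bigcap_m D(H^m)$ such that

$$\|r^nH^m\varphi\|\le C_mA^nM_n,\qquad n,m\ge0, \tag{5}$$

where $A$ and $C_m$ depend on $\varphi$. The choice $M_n=1$ gives the compactly supported test functions, denoted by $\Phi_c$. The choice $M_n=n!$ gives exponential falloff, and its space contains the super-Gaussian space of [3]. Both choices satisfy the Denjoy–Carleman condition

$$\sum_{n\ge1}M_{n-1}/M_n=\infty . \tag{6}$$

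The choice $M_n=(n!)^s$ with $s>1$, which corresponds to the falloff $\exp(-cr^{1/s})$, does not.

Let $C\{M\}$ be the class of smooth functions on $\mathbb R$ with $\sup|F^{(n)}|\le CA^nM_n$. We shall use the Denjoy–Carleman theorem [10, Ch. 19]:

- If (6) holds, a member of $C\{M\}$ that vanishes at a point with all its derivatives is zero.
- If (6) fails, $C\{M\}$ contains nonnegative bump functions supported in any given interval.

Condition (6) is unaffected by a shift of the index.

### 2.2 Normalizations of the Regular Solution

In this subsection $\ell=0$, and $V$ is bounded from below and integrable on bounded intervals. The spectrum may be of any type.

For an entire function $B$, put $B^\#(E)=\overline{B(\bar E)}$. Let $\mathcal B$ consist of the entire functions $B$ such that $B(k^2)$ is of exponential type in $k$ and bounded for real $k$.

**Theorem 1.** *Take $\Phi=\Phi_c$, and let $\theta=\theta_f/\theta_g$.*

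*(a) $\Phi_f=\Phi_g$ if and only if $\theta$ is constant $\rho$-almost everywhere. Otherwise neither space contains the other.*

*(b) $\Phi_f\cap\Phi_g\ne\{0\}$ if and only if $\theta B=B^\#$ holds $\rho$-almost everywhere for some nonzero $B\in\mathcal B$.*

*Proof.* We begin with three observations.

First, the Volterra equation for $\chi$ gives $|\chi(r;k^2)|\le C_be^{r|\mathrm{Im}\,k|}$ for $r\le b$. Hence the transform of a compactly supported function lies in $\mathcal B$.

Second, let $\mathcal B_0$ consist of the $B\in\mathcal B$ that decrease rapidly for real $k$. By the Paley–Wiener theorem, these are the cosine transforms of smooth, even, compactly supported functions. The operator $\cos(t\sqrt H)$ enlarges supports by at most $|t|$ [11]. Therefore $B(H)\psi\in\Phi_c$ whenever $B\in\mathcal B_0$ and $\psi\in L^2$ has compact support. It follows that $\Phi_c$ is dense, because $B(\epsilon H)\psi\to\psi$ if $B(0)=1$. It also follows that the functions in $U\Phi_c$ have no common zero in $\mathbb C$.

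Third, a member of $\mathcal B$ that vanishes $\rho$-almost everywhere is zero. Indeed, it vanishes on the spectrum, which settles the matter if the spectrum has a finite accumulation point. Otherwise the spectrum is discrete and simple. By the min-max principle, $H$ has at least as many eigenvalues below $t$ as the Dirichlet problem on $(0,b)$, asymptotically $b\sqrt t/\pi$, for every $b$. Jensen's formula allows a nonzero member of $\mathcal B$ only $O(\sqrt t)$ zeros in $|E|\le t$.

(a) Suppose that $\theta(H)\Phi_c\subset\Phi_c$. For nonzero $\varphi_j\in\Phi_c$, put $F_j=U\varphi_j$ and $G_j=U\theta(H)\varphi_j$. The identities

$$G_1F_2=G_2F_1,\qquad G_1G_1^\#=F_1F_1^\#$$

hold $\rho$-almost everywhere, and hence on all of $\mathbb C$. By the first, the quotient $G_j/F_j$ does not depend on $\varphi_j$. It is entire, because the $F_j$ have no common zero. By the second identity, it has no zeros.

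Thus $F_1$ and $G_1$ have the same zeros, with multiplicities. Both have order at most $1/2$ in $E$, so Hadamard's theorem makes the quotient constant. By density, $\theta(H)$ is that constant. The converse is clear.

(b) The spaces overlap exactly when $\theta(H)\varphi=\psi$ for some nonzero $\varphi,\psi\in\Phi_c$. Since $H$ is real and $|\theta|=1$, we then also have $\theta(H)\bar\psi=\bar\varphi$. Both $\eta=\varphi+\bar\psi$ and $\eta=i(\varphi-\bar\psi)$ therefore satisfy $\theta(H)\eta=\bar\eta$. One of them is nonzero, and we take $B=U\eta$.

Conversely, let $\theta B=B^\#$. Choose a nonzero $B_0\in\mathcal B_0$ and a nonzero, compactly supported $\psi\in L^2$. The vector $(BB_0)(H)\psi\in\Phi_c$ is nonzero by the third observation, and $\theta(H)$ maps it to $(B^\#B_0)(H)\psi\in\Phi_c$. ∎

Take, for example, the repulsive spherical shell and $g=1$.

- The factor $f=i$ violates (1), yet leaves the RHS unchanged.
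- The factor $f=E-1$ satisfies (1), yet $\Phi_f\cap\Phi_c=\{0\}$. Indeed, (b) would require both $B^\#=B$ and $B^\#=-B$.
- The factor $f=(E+i)^2$ gives a space that differs from $\Phi_c$ but overlaps it. Here $B=(E-i)B_0$ with $B_0=B_0^\#$.

Thus overlap requires the relative phase to be a single-valued meromorphic function of the energy.

### 2.3 Lippmann–Schwinger Eigenfunctions

Now let $\ell\ge0$ be any integer, and let $V$ be bounded and rapidly decreasing. We use the following classical facts [12, Ch. 12], [13], [14].

The regular solution satisfies

$$|\chi(r;k^2)|\le C\Big(\frac{r}{1+|k|r}\Big)^{\ell+1}e^{r|\mathrm{Im}\,k|}. \tag{7}$$

With $\hat h_\ell(z)=izh^{(1)}_\ell(z)$, the Jost function is

$$\mathcal J_+(k)=1+\int_0^\infty k^\ell\hat h_\ell(kr)V(r)\chi(r;k^2)\,dr . \tag{8}$$

It is holomorphic in the upper half plane, continuous on its closure, and tends to $1$ at infinity there. For real $k\ne0$ it does not vanish, and $\mathcal J_-(k)=\mathcal J_+(-k)=\overline{\mathcal J_+(k)}$. On $E>0$,

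$$d\rho=\frac2\pi\,\frac{k^{2\ell+2}}{|\mathcal J_+(k)|^2}\,dk . \tag{9}$$

The rest of $\rho$ consists of finitely many point masses, the bound states, which occur only at zeros of $\mathcal J_+$. Finally, $\rho$ determines $V$.

Write $\mathcal J_+=|\mathcal J_+|e^{-i\delta}$, with $\delta$ continuous for $k>0$ and $\delta(\infty)=0$. We set $\delta=0$ on the bound states. The eigenfunctions $\chi/\mathcal J_\pm$ have phases $e^{\pm i\delta}$. The standing-wave, "in," and "out" spaces are therefore the members $t=0,1,-1$ of the family

$$\Phi_t=e^{it\delta(H)}\Phi_M,\qquad t\in\mathbb R .$$

**Theorem 2.** *Let $V\neq0$.*

*(a) If (6) holds and $t\ne t'$, then $\Phi_t\cap\Phi_{t'}$ contains only linear combinations of bound states.*

*(b) If (6) fails and $V$ has finite range, then $\bigcap_t\Phi_t$ contains a dense subspace of the scattering states.*

*Proof.* (a) By (7) and Bernstein's inequality,

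$$|\partial_k^n\chi(r;k^2)|\le Cr^{n+\ell+1},\qquad k\in\mathbb R .$$

Moreover, $k^\ell\hat h_\ell(kr)$ equals $r^{-\ell}e^{ikr}$ times a polynomial in $kr$. Hence (8) is smooth on the whole real line.

The function $\mathcal J_+$ is not flat, because (9) is locally finite. Thus $\mathcal J_+=(ik)^pj(k)$, where $j$ is smooth, $j(0)\ne0$, and $j(-k)=\overline{j(k)}$. For small $k>0$ this gives

$$\delta(k)=\delta(0^+)+\eta(k),\qquad \eta \text{ smooth and odd near } 0 . \tag{10}$$

Suppose that $\psi=e^{is\delta(H)}\varphi$, with $\varphi,\psi\in\Phi_M$ and $s=t-t'\ne0$. Put $F(k)=U\varphi(k^2)$ and $G(k)=U\psi(k^2)$. These functions are even. By (5) and the Cauchy–Schwarz inequality, their $n$th derivatives are bounded by $CA^nM_{n+\ell+2}$. They therefore lie in one class to which the first part of the Denjoy–Carleman theorem applies. They satisfy

$$G(k)=e^{is\delta(k)}F(k),\qquad k>0 . \tag{11}$$

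If $F=0$, then $\varphi$ is a combination of bound states, and we are done. Otherwise $F$ has a nonzero Taylor series at the origin.

With $c=e^{is\delta(0^+)}$, equations (10) and (11) give $G=ce^{is\eta}F$ as formal power series. Replacing $k$ by $-k$ gives $G=ce^{-is\eta}F$. Formal power series have no zero divisors, so $e^{2is\eta}=1$ formally, and $\eta$ is flat. Then $G-cF$ is flat, and therefore $G=cF$ identically.

Since $F$ vanishes on no interval, (11) shows that $\delta$ is constant, hence zero. So $\mathcal J_+$ is real on the real line. By reflection and Liouville's theorem, $\mathcal J_+=1$. Then $\rho$ is the free measure and $V=0$, a contradiction.

(b) The ratios $M_{n-1}/M_n$ are nonincreasing and summable, so $nM_{n-1}/M_n\to0$ and $n!\le CM_n$. Also $M_jM_{n-j}\le M_n$. By Leibniz's rule, a compactly supported member of $C\{M\}$ stays in $C\{M\}$ when multiplied by a function analytic near its support.

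Let $F\in C\{M\}$ be a bump function supported in $k>0$, and let $\varphi=\int F\chi\,d\rho$. Choose $b\ge1$ beyond the range of $V$. For $r>b$,

$$\chi(r;k^2)=\sum_\pm\sum_{j=0}^\ell a_j^\pm(k)\,r^{-j}e^{\pm ikr}.$$

The coefficients $a_j^\pm$, as well as $\delta$ and $d\rho/dk$, are analytic for $k>0$. On $r>b$, the function $H^me^{-it\delta(H)}\varphi$ is thus a finite sum of terms of the form $r^{-j}$ times the Fourier transform of a compactly supported member of $C\{M\}$. The constant $A$ can be chosen independently of $m$, because $k^{2m}$ is entire.

Plancherel's theorem gives (5) on $r>b$, and on $r<b$ it follows from $r^n\le b^n$. Hence $\varphi\in\Phi_t$ for every $t$. Translates of arbitrarily narrow bump functions span a dense subspace of the scattering states. ∎

The repulsive shell of [1] has no bound states, so under (6) its three spaces meet pairwise only in the zero vector. Part (a) used (5) only for $m=0$. It therefore applies to any space of exponentially decreasing test functions.

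### 2.4 Potentials with Power Tails

We now show that rapid decrease cannot be replaced by any fixed power. We take $\ell=0$ and construct potentials from their phase shifts.

Let $N\ge3$. Let $\delta\in C^N(\mathbb R)$ be real and odd, with $\delta^{(j)}=O(k^{-4})$ at infinity for $j\le N$. Define

$$\Gamma(t)=\frac1{2\pi}\int_{-\infty}^\infty\big(1-e^{2i\delta(k)}\big)e^{ikt}\,dk . \tag{12}$$

Integration by parts gives $|\Gamma|+|\Gamma'|\le C(1+|t|)^{-N}$.

**Lemma 1.** *If $\int_0^\infty|\Gamma|\le1/2$, then $\delta$ is the phase shift of a potential without bound states that satisfies $|V(r)|\le C(1+r)^{-N}$.*

*Proof.* The function $S=e^{2i\delta}$ is continuous and satisfies $S(-k)=\overline{S(k)}=1/S(k)$. It equals $1$ at zero and at infinity, and has winding number zero. Also $\Gamma\in L^1$ and $\int_0^\infty t|\Gamma'|\,dt<\infty$. Under these conditions, Marchenko's theorem [15, Sect. 3.3] says that $S$ is the $S$ matrix of a potential without bound states. That potential is $V(r)=-2\partial_ra_r(0)$, where

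$$a_r(s)+\Gamma(2r+s)+\int_0^\infty\Gamma(2r+s+t)\,a_r(t)\,dt=0,\qquad s\ge0. \tag{13}$$

The integral operator has norm at most $1/2$ on bounded functions. With $\tau(r)=\sup_{t\ge2r}(|\Gamma|+|\Gamma'|)$, we get $\|a_r\|_\infty\le2\tau(r)$. Differentiating (13) in $r$ gives $\|\partial_ra_r\|_\infty\le4\tau(r)+8\tau(r)\|\Gamma'\|_1$. ∎

**Theorem 3.** *For every $N$ there is a nonzero bounded potential $V=O(r^{-N})$, without bound states, for which the spaces built on $\Phi_c$ satisfy $\Phi_{-1}\cap\Phi_0\cap\Phi_1\neq\{0\}$.*

*Proof.* Choose $n$ with $2n-1\ge\max(N,3)$, and put $B(E)=(1+E)^{n+2}+i\epsilon E^n$. For $k\geq0$ define

$$\delta(k)=-2\arctan\frac{\epsilon k^{2n}}{(1+k^2)^{n+2}},$$

so that $e^{i\delta}=B^\#/B$. The odd extension of $\delta$ is of class $C^{2n-1}$, and Lemma 1 applies for small $\epsilon>0$.

Polynomials in $H$ preserve $\Phi_c$. For nonzero $\psi\in\Phi_c$, the vector $\varphi=B(H)B^\#(H)\psi$ is nonzero. Its images $e^{i\delta(H)}\varphi=B^\#(H)^2\psi$ and $e^{-i\delta(H)}\varphi=B(H)^2\psi$ both lie in $\Phi_c$. ∎

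## 3 Boundary Conditions without Spherical Symmetry

Without spherical symmetry the $S$ matrix mixes partial waves, whose tails might cancel one another. We shall see that such a cancellation can occur only at countably many couplings.

### 3.1 "In" and "Out" Wave Packets

Let $d\ge2$. Let $V$ be real, measurable, and not almost everywhere zero, with $(1+|x|)^nV$ bounded for every $n$. Put $H=-\Delta+\lambda V$, with $\lambda\neq0$ real. Let $\Omega_+$ and $\Omega_-$ be the "in" and "out" Møller operators, and let $S=\Omega_-^\dagger\Omega_+$.

We call $\varphi$ *rapidly decreasing* if $|x|^n\varphi\in L^2$ for all $n$. Its transform $\hat\varphi(\xi)=\int e^{-i\xi\cdot x}\varphi\,dx$ is then smooth, and it is flat exactly when all the moments $\int x^\alpha\varphi\,dx$ vanish. We denote by $\mathcal S$ the Schwartz space, and by $\mathcal S_0$ its subspace of functions with vanishing moments.

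**Theorem 4.** *There is a countable set $\Lambda$, depending only on $V$, such that the following holds for $\lambda\notin\Lambda$.*

*(a) If $\varphi$ and at least one of $S\varphi$, $\Omega_+\varphi$, $\Omega_-\varphi$ are rapidly decreasing, then all the moments of $\varphi$ vanish.*

*(b) Conversely, $S\mathcal S_0\subset\mathcal S_0$. Consequently,*

$$\Omega_+\mathcal S\cap\Omega_-\mathcal S=\Omega_+\mathcal S_0 .$$

*If $d\ge3$, then $\Lambda$ contains no coupling with $\lambda V\ge0$.*

Let $\Phi^0_M$ consist of the $\varphi$ with $\||x|^n\varphi\|\le CA^nM_n$ for all $n$ and some $C,A$.

**Corollary.** *Suppose that $\lambda\notin\Lambda$ and that (6) holds. For nonzero $\varphi\in\Phi_M^0$, none of $S\varphi$, $\Omega_+\varphi$, $\Omega_-\varphi$ is rapidly decreasing. In particular, $\Phi^0_M$, $\Omega_+\Phi^0_M$, and $\Omega_-\Phi^0_M$ meet pairwise only in the zero vector.*

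Indeed, along each line through the origin, the $n$th derivative of $\hat\varphi$ is bounded by $CA^nM_{n+d}$. By the Denjoy–Carleman theorem, $\hat\varphi$ cannot be flat, and Theorem 4(a) applies.

Some exceptional set is unavoidable. In Lemma 1, take a small nonzero $\delta$ that is smooth, compactly supported, and zero near the origin. We obtain a nonzero, bounded, rapidly decreasing central potential on $\mathbb R^3$. For a Gaussian $\varphi$ centered at the origin, $\widehat{S\varphi}=e^{2i\delta(|\xi|)}\hat\varphi$ is a Schwartz function. Hence (a) fails for this potential at $\lambda=1$.

The next three subsections prove Theorem 4.

### 3.2 The Lippmann–Schwinger Equation at Threshold

Put $v=|V|^{1/2}$ and $\sigma=\operatorname{sgn}V$, and let $\mathcal K=L^2(\{V\ne0\})$. For $g\in L^2(S^{d-1})$, define

$$\mathcal E(k)g(x)=\int_{S^{d-1}}e^{ik\omega\cdot x}g(\omega)\,d\omega .$$

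Then $L(k)=v\mathcal E(k)$ maps $L^2(S^{d-1})$ into $\mathcal K$. We also put

$$R(k)=(-\Delta-k^2-i0)^{-1},\qquad Q(k)=\lambda^{-1}\sigma+vR(k)v,\qquad \kappa=\pi(2\pi)^{-d}k^{d-2}.$$

We use the following results of stationary scattering theory [16,17]. The Møller operators are complete. The operator $Q(k)$ is invertible on $\mathcal K$ for all $k>0$, and $\|vR(k)v\|\to0$ as $k\to\infty$. Write $g_k(\omega)=\hat\varphi(k\omega)$. Then

$$w_k:=\widehat{S\varphi}(k\,\cdot)-g_k=-i\kappa L^\dagger Q^{-1}Lg_k . \tag{14}$$

If $\psi=\Omega_+\varphi$ is rapidly decreasing, the "in" eigenfunction expansion reads

$$g_k=\mathcal E^\dagger\psi-L^\dagger(Q^\dagger)^{-1}vR^\dagger\psi . \tag{15}$$

As in the usual $K$-matrix formalism, we separate the part of $R(k)$ that carries the boundary condition. With $\nu=d/2-1$, the kernels of $R$ and $\mathcal E\mathcal E^\dagger$ are, respectively,

$$\frac i4\Big(\frac{k}{2\pi|x|}\Big)^\nu H^{(1)}_\nu(k|x|),\qquad (2\pi)^{d/2}(k|x|)^{-\nu}J_\nu(k|x|),$$

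where $x$ is the difference of the two arguments. The series for the Bessel functions give

$$R=\tilde R+i\kappa\beta\,\mathcal E\mathcal E^\dagger,\qquad \beta=\begin{cases}\frac12,& d\text{ odd},\\[2pt] \frac12+\frac i\pi\log k,& d\text{ even}.\end{cases} \tag{16}$$

The kernel of $\tilde R$ is

$$|x|^{2-d}\big[A_1(k|x|)+A_2(k|x|)\log|x|\big]. \tag{17}$$

Here $A_1$ and $A_2$ are even entire functions, real on the real axis, and all their derivatives are polynomially bounded there. The operator $\tilde R(0)$ is convolution with a fundamental solution of $-\Delta$: the Newton kernel for $d\geq 3$, and $-\frac1{2\pi}\log|x|$ plus a constant for $d=2$.

Each $k$-derivative of (17) is locally integrable and polynomially bounded at infinity. Hence $v\tilde R(k)v$ is compact, self-adjoint, even in $k$, and smooth in operator norm on $\mathbb R$. Likewise, $v\tilde R(k)\psi$ is smooth and even for rapidly decreasing $\psi$.

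Put $D(k)=\lambda^{-1}\sigma+v\tilde R(k)v$, so that $Q=D+i\kappa\beta LL^\dagger$. Let $\Lambda_1$ be the set of couplings for which $D(0)$ is not invertible. It is countable, because $-1/\lambda$ must then be an eigenvalue of the compact operator $\sigma v\tilde R(0)v$. For $\lambda\notin\Lambda_1$, the operator

$$K(k)=L^\dagger D^{-1}L$$

is self-adjoint and smooth near $k=0$.

Let $\Pi g(\omega)=g(-\omega)$. We call a function $X(k)$ with values in $L^2(S^{d-1})$ *regular* if it is smooth near $k=0$ and $X(-k)=\Pi X(k)$. For rapidly decreasing $\varphi$, the function $g_k$ is regular. Since $L(-k)=L(k)\Pi$, the operator $K$ maps regular functions to regular functions.

**Lemma 2.** *Let $X$ and $Z$ be regular. If $X=i\kappa\beta Z$ for small $k>0$, then $X$ and $Z$ are flat. The same holds with $\bar\beta$ in place of $\beta$.*

*Proof.* For odd $d$, the function $X-\frac i2\kappa Z$ is smooth and vanishes for small $k>0$, so it is flat. Replace $k$ by $-k$ and apply $\Pi$. Since $\kappa$ is odd, $X+\frac i2\kappa Z$ is flat too.

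For even $d$, suppose that $Z$ has a first nonzero Taylor term, of order $j$. Then $\|X\|\sim ck^{j+d-2}|\log k|$ with $c>0$, which is impossible for a smooth function. So $Z$ is flat, and hence so is $X$. ∎

**Lemma 3.** *Let $\lambda\notin\Lambda_1$. Under the hypothesis of Theorem 4(a) for $S\varphi$ or $\Omega_+\varphi$, the function $K(k)g_k$ is flat.*

*Proof.* Suppose first that $S\varphi$ is rapidly decreasing, so that $w_k$ is regular. With $y=Q^{-1}Lg$, equation (14) gives $w=-i\kappa L^\dagger y$, and thus $Dy=L(g+\beta w)$. Therefore

$$w=-i\kappa K(g+\beta w). \tag{18}$$

For odd $d$, this reads $w=-i\kappa\beta K(2g+w)$. By Lemma 2, $w$ and $K(2g+w)$ are flat, and so is $Kg$.

For even $d$, we write (18) as $w+i\kappa Kg=-i\kappa\beta Kw$. The left side is regular, because $\kappa$ is even. By Lemma 2, both it and $Kw$ are flat. Since $K$ is self-adjoint, (18) gives

$$\|w\|^2=\kappa\,|\langle Kw,g+\beta w\rangle|=O(k^n)\qquad\text{for every }n.$$

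Hence $w$ is flat, and so is $Kg$.

Suppose next that $\psi=\Omega_+\varphi$ is rapidly decreasing. Put $z=(Q^\dagger)^{-1}vR^\dagger\psi$. Equations (15) and (16) give $Dz=v\tilde R\psi-i\kappa\bar\beta Lg$. Substitution into (15) yields

$$g-\mathcal E^\dagger\psi+L^\dagger D^{-1}v\tilde R\psi=i\kappa\bar\beta Kg .$$

The left side is regular, and Lemma 2 applies. ∎

### 3.3 Waves That Do Not Scatter at Zero Energy

Let $\Lambda_2$ be the set of couplings for which there are a nonzero $y\in\mathcal K$ and a harmonic polynomial $P$ such that

$$D(0)y=vP,\qquad \langle vY,y\rangle=0\quad\text{for every harmonic polynomial }Y. \tag{19}$$

Physically, the zero-energy wave $P$ induces the source $vy$, and every multipole of that source vanishes.

**Lemma 4.** *Let $\lambda\notin\Lambda_1$, and let $\varphi$ be rapidly decreasing. If $Kg$ is flat but $\hat\varphi$ is not, then $\lambda\in\Lambda_2$.*

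*Proof.* Consider the free wave

$$u_k(x)=\int_{S^{d-1}}e^{ik\omega\cdot x}\hat\varphi(k\omega)\,d\omega .$$

It satisfies $|\partial_k^nu_k(x)|\le C_n(1+|x|)^n$, and its Taylor coefficients at $k=0$ are polynomials in $x$.

These polynomials are not all zero. To see this, let $p$ be the first nonzero homogeneous Taylor term of $\hat\varphi$, of degree $s$. Then

$$\bar p(-i\nabla)u_k(0)=k^{2s}\int_{S^{d-1}}|p|^2\,d\omega+O(k^{2s+1}).$$

Let $k^jP(x)$ be the first nonzero term of $u_k$. Since $\Delta u_k=-k^2u_k$, the polynomial $P$ is harmonic. In $\mathcal K$ we have

$$D^{-1}Lg=k^j\big(y+O(k)\big),\qquad y=D(0)^{-1}vP .$$

Here $y\ne0$, because a nonzero polynomial vanishes only on a null set.

If $Y$ is a homogeneous harmonic polynomial of degree $\ell$, the Funk–Hecke formula gives $LY=c_\ell k^\ell(vY+O(k))$ with $c_\ell\neq0$. Hence

$$\langle Y,Kg\rangle=\bar c_\ell\,k^{j+\ell}\big(\langle vY,y\rangle+O(k)\big).$$

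The left side is flat, so $\langle vY,y\rangle=0$. This proves (19). ∎

It remains to count the couplings in $\Lambda_2$. We adapt the familiar orthogonality of eigenfunctions that belong to different coupling constants [18]. No sign of $V$ is needed, because the positivity comes from the Laplacian.

**Lemma 5.** *The set $\Lambda_2$ is countable, and contains no coupling with $\lambda V\ge0$.*

*Proof.* For each $\lambda\in\Lambda_2$, choose a solution $y_\lambda$ of (19). For $\lambda,\mu\in\Lambda_2$, pair the equation for $y_\lambda$ with $y_\mu$. The right side drops out, and we obtain

$$\lambda^{-1}\langle y_\mu,\sigma y_\lambda\rangle+\langle vy_\mu,\tilde R(0)vy_\lambda\rangle=0 . \tag{20}$$

Interchanging the couplings and conjugating gives the same equation with $\mu^{-1}$ in place of $\lambda^{-1}$. For $\lambda\ne\mu$, both terms of (20) must therefore vanish.

The choice $Y=1$ in (19) gives $\int vy_\lambda\,dx=0$. Hence, also for $d=2$,

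$$\langle vy_\mu,\tilde R(0)vy_\lambda\rangle=(2\pi)^{-d}\int\overline{\widehat{vy_\mu}(\xi)}\;\widehat{vy_\lambda}(\xi)\,\frac{d\xi}{|\xi|^2}.$$

The functions $\widehat{vy_\lambda}(\xi)/|\xi|$ are thus nonzero and mutually orthogonal in $L^2(\mathbb R^d)$. There can be only countably many of them.

If $\lambda V\ge0$ and $\mu=\lambda$, both terms of (20) are positive, which is impossible. ∎

Set $\Lambda=\Lambda_1\cup\Lambda_2$. Lemmas 3–5 prove Theorem 4(a) for $S$ and $\Omega_+$. The case of $\Omega_-$ follows from $\Omega_-\varphi=\overline{\Omega_+\bar\varphi}$. If $d\ge3$ and $\lambda V\ge0$, then $D(0)\ge|\lambda|^{-1}$, so $\lambda\notin\Lambda_1$. Together with Lemma 5, this proves the last assertion of the theorem.

### 3.4 Wave Packets with Vanishing Moments

We finally prove Theorem 4(b). For $\lambda\notin\Lambda_1$ and small $k>0$,

$$Q^{-1}=D^{-1}-i\kappa\beta\,D^{-1}L\,(1+i\kappa\beta K)^{-1}L^\dagger D^{-1}.$$

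For real $t$ we have $|1+i\beta t|\ge1/(2|\beta|)$. Since $K$ is self-adjoint, $\|(1+i\kappa\beta K)^{-1}\|\le2|\beta|$. Thus $\|Q^{-1}\|$ grows at most like $\log^2k$ as $k\to0$. It is bounded for $k$ away from zero.

By (16) and (17), each $k$-derivative of $Q$ is bounded by a power of $k+1/k$. The same is therefore true of $Q^{-1}$.

Let $\varphi\in\mathcal S_0$. Then $Lg_k$ and all its derivatives are $O((k+1/k)^{-n})$ for every $n$, and so are $y_k=Q^{-1}Lg_k$ and its derivatives. By (14),

$$\widehat{S\varphi}(\xi)=\hat\varphi(\xi)-i\kappa(|\xi|)\int e^{-i\xi\cdot x}v(x)\,y_{|\xi|}(x)\,dx .$$

Because $v$ decreases rapidly, this is a flat Schwartz function. Hence $S\varphi\in\mathcal S_0$.

By completeness, $\Omega_+\varphi=\Omega_-\psi$ is equivalent to $\psi=S\varphi$. The formula for the intersection now follows from (a). ∎

## 4 The Arrow of Time of Localized Wave Packets

Reference [1] attributes time asymmetry to the boundary conditions imposed on a time-symmetric equation. In potential scattering, the preceding results give this view a precise form.

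Time reversal $T$ is complex conjugation. It maps $\Phi_1$ onto $\Phi_{-1}$, and $\Omega_+\Phi_M^0$ onto $\Omega_-\Phi_M^0$. Under the hypotheses of Theorem 2(a) or of the Corollary, therefore, *no nonzero scattering state of the "in" space has its time reverse in that space*.

For $\lambda\notin\Lambda$, the Corollary says more. A state whose past asymptote is exponentially localized has a future asymptote with some infinite spatial moment. The reversed process exists as well, but its past asymptote has that tail. Thus the requirement of a localized preparation excludes the time reverse of every process that it admits.

## 5 Conclusions

We have answered the normalization question of [1] for compactly supported test functions. Only constant phases preserve the RHS, and only phases of the form $B^\#/B$ preserve a nonzero part of it. For bounded, rapidly decreasing central potentials, the standing-wave, "in," and "out" spaces share no scattering state under the Denjoy–Carleman condition. That condition is sharp for potentials of finite range.

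Without spherical symmetry, and outside a countable set of couplings, the "in" and "out" Schwartz spaces meet exactly in the states whose asymptotes have vanishing moments. Exceptional couplings do occur in this statement. We have not determined whether they also occur when both asymptotes are required to be exponentially localized. Theorem 2 and its proof exclude this for central potentials in three dimensions, and Theorem 4 excludes it for repulsive potentials in $d\ge3$. The remaining cases are left open.
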